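\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\n}{\nabla}
\newcommand{\vp}{\varphi}

\begin{document}
\title{\bf A Short Existence Proof for the Scalar Curvature Problem\\ on the Half Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of an existence theorem of Ben Ayed, El Mehdi and Ould Ahmedou for conformal metrics on the half sphere with prescribed scalar curvature and minimal boundary. One convexity inequality reduces the problem to a $C^1$ function on part of a closed Euclidean ball. No analysis of Palais--Smale sequences or of critical points at infinity is needed. We also show that the original assumptions, taken literally, cannot all hold, and we prove the theorem under weaker ones which can.
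\end{abstract}

\section{Introduction and the Main Results}

On a compact Riemannian manifold with boundary $(M,g)$ of dimension $n\ge3$, one may ask which functions $K$ are the scalar curvature of a conformal metric $u^{4/(n-2)}g$ with minimal boundary. Take for $M$ the closure of the standard half sphere
$$S^n_+=\{x\in\R^{n+1}: |x|=1,\ x_{n+1}>0\},$$
with outward normal $\nu$. Up to a constant factor, the question is then whether there is a positive solution of
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta_g u+\tfrac{n(n-2)}4\,u&=Ku^{\frac{n+2}{n-2}}&&\text{in }S^n_+,\\
\partial_\nu u&=0&&\text{on }\partial S^n_+ .
\end{aligned}\right.
\end{equation}

Problems of this kind go back to Cherrier \cite{C} and Escobar \cite{E}. Problem \eqref{P} is not always solvable \cite{BP}. In dimension three it was treated by blow-up analysis in \cite{L,DMA}. For $n\geq4$, Ben Ayed, El Mehdi and Ould Ahmedou \cite{BEO} obtained solutions from the topology of the level sets of $K$, following a scheme of Aubin and Bahri \cite{AB}. Their tool is Bahri's theory of critical points at infinity \cite{B}, which also underlies the later papers \cite{CE,BC,Y,ABA}. Our purpose is to prove their first main result, \cite[Theorem 1.1]{BEO}, without that theory. We do not consider their Morse index bound or their theorems involving two masses.

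Let $K_1$ be the restriction of $K$ to $\partial S^n_+$, and put
$$K^t=\{x\in\ov{S^n_+}:K(x)\ge t\},\qquad K_1^t=K^t\cap\partial S^n_+ .$$
The assumptions of \cite{BEO} on $K\in C^2(\ov{S^n_+})$ are the following.
\begin{itemize}
\item[$(A_1)$] The critical points $y_0,\dots,y_s$ of $K_1$, listed by nonincreasing value, are nondegenerate. For some $l$ one has $\partial_\nu K(y_i)>0$ if $i\le l$, while $\partial_\nu K(y_i)\le0$ and $K(y_i)<K(y_l)$ if $i>l$.
\item[$(A_2)$] The number $c$ satisfies $0<c<K(y_l)$, and $\n K\neq0$ on $K^c$.
\item[$(A_3)$] The set $X=\ov{\bigcup_{i\le l}W_s(y_i)}$ is not contractible. Here $W_s$ denotes the stable manifold for a decreasing Morse--Smale pseudogradient of $K_1$.
\item[$(A_4)$] $X$ is contractible in $K^c$.
\end{itemize}
We also use two variants.
\begin{itemize}
\item[$(A_2')$] $0<c<K(y_l)$, $\max K=K(y_0)$, and $\n K\ne0$ on $K_1^c$.
\item[$(A_4')$] $X$ is contractible in $K_1^c$.
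\end{itemize}

\begin{theorem}\label{t1}
Let $n\ge3$. There is $c_0>0$, depending only on $n$, such that \eqref{P} has a positive solution whenever $K(y_0)/c\le1+c_0$ and either

{\rm(a)} $(A_1)$, $(A_2)$, $(A_3)$, $(A_4)$ hold, or

{\rm(b)} $(A_1)$, $(A_2')$, $(A_3)$, $(A_4')$ hold.
\end{theorem}

For $n\ge4$, case (a) is the theorem of \cite{BEO}. It follows from case (b), which is the one with real content. Indeed, the four assumptions in (a) turn out to be incompatible, because $(A_2)$ forbids interior critical points of $K$ above the level $c$ (Remark \ref{r1}). Assumption $(A_2')$ allows such points, and Remark \ref{r2} gives examples of (b). Also, $(A_4')$ is the form in which $(A_4)$ is used in \cite[Section 5]{BEO}, where the energy along the contraction is computed from the expansion for masses centred on the boundary.

We deduce Theorem \ref{t1} from a statement that needs no nondegeneracy. In both theorems $K$ may change sign.

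\begin{theorem}\label{t2}
Let $n\ge3$. There is $c_0>0$, depending only on $n$, with the following property. Let $K\in C^1(\ov{S^n_+})$ and $0<c<b$ satisfy $\max K\le(1+c_0)c$ and
\begin{equation}\label{sign}
(K(y)-b)\,\partial_\nu K(y)>0\quad\text{at every critical point $y$ of $K_1$ in $K_1^c$.}
\end{equation}
If \eqref{P} has no positive solution, then $K_1^b$ is a retract of $K_1^c$.
\end{theorem}

The idea of optimizing the functional for each conformal dilation, and studying the resulting function on a ball, is due to Chang and Yang \cite{CY}. The closest work on the half sphere is the finite dimensional reduction of Ambrosetti, Li and Malchiodi \cite{ALM}, see also \cite{BPu}. The function $\Gamma$ of Section 4 and the role of $\partial_\nu K$ appear there. In these papers $K$ is uniformly close to a constant. On $S^n$, Malchiodi \cite{M} combined such a reduction with Morse theory on manifolds with boundary.

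What we add is that an upper bound on $K$ suffices. It gives the convexity inequality \eqref{conv}, which produces both the reduced function and its regularity up to the boundary of the ball. Together with an elementary lemma on functions in a ball, this replaces the description of Palais--Smale sequences, the expansions near concentrated masses, the Morse lemma at infinity and the infinite dimensional deformations of \cite{BEO}. Neither the sharp Sobolev inequality nor the classification of the solutions for constant $K$ is used.

Section 2 fixes the setting. Section 3 constructs the reduced function, and Section 4 finds its gradient at the boundary. The theorems are proved in Section 5.

\section{Variational Structure and Preliminaries}

Let $q=2n/(n-2)$. Integrals are taken over $S^n_+$, with the volume normalized to be $1$. On $H=H^1(S^n_+)$ we use the scalar product
$$(u,h)=\int\Big(\tfrac4{n(n-2)}\n u\cdot\n h+uh\Big)$$
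and its norm $\|\cdot\|$. For a bounded function $k$ and $u\ne0$, set
$$I(k,u)=\|u\|^{-q}\int k\,u_+^q .$$
A critical point $u$ of $I(K,\cdot)$ at a level $t>0$ satisfies $t\|u\|^{q-2}(u,h)=\int Ku_+^{q-1}h$ for all $h\in H$. Taking $h=\min(u,0)$ gives $u\ge0$, so a positive multiple of $u$ solves \eqref{P} weakly. For $K\in C^1$, a nonzero nonnegative weak solution is $C^2$ and positive on $\ov{S^n_+}$: reflect it evenly to $S^n$, and apply Trudinger's regularity theorem \cite{T} and the strong maximum principle. It therefore suffices to find a critical point of $I(K,\cdot)$ at a positive level.

Let $B$ be the open unit ball of $\R^n=\R^n\times\{0\}$, so that $\partial B=\partial S^n_+$. For $p\in B$ put
\begin{equation}\label{phi}
\rho_p(x)=\frac{1-|p|^2}{|x+p|^2},\qquad \vp_p(x)=p+\rho_p(x)(x+p),\qquad K_p=K\circ\vp_p .
\end{equation}
The map $\vp_p$ is a conformal diffeomorphism of $\ov{S^n_+}$, with conformal factor $\rho_p$ and inverse $\vp_{-p}$. By conformal invariance, $T_pu=\rho_p^{(n-2)/2}\,u\circ\vp_p$ defines a linear isometry of $H$ with inverse $T_{-p}$, and
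\begin{equation}\label{inv}
I(k\circ\vp_p,T_pu)=I(k,u).
\end{equation}
The map $(p,u)\mapsto T_pu$ is continuous, by density of smooth functions. Moreover, $\vp_p$ extends to a M\"obius transformation $\hat\vp_p$ of the unit ball of $\R^{n+1}$ which preserves $B$ and sends $0$ to $p$. M\"obius transformations of the ball fixing $0$ are orthogonal maps \cite{A}. Hence, for $p,z\in B$,
\begin{equation}\label{group}
\vp_p\circ\vp_z=\vp_{\hat\vp_p(z)}\circ R\qquad\text{for some }R\in O(n).
\end{equation}

The Neumann eigenfunctions of $-\Delta_g$ are the spherical harmonics that are even in $x_{n+1}$. Those of degree at most one are spanned by $1,x_1,\dots,x_n$. Let $E$ be their orthogonal complement in $H$. It is invariant under $O(n)$, and its elements have mean zero. The eigenvalues on $E$ are at least $2(n+1)$, which gives the familiar gap (compare \cite{BE})
\begin{equation}\label{gap}
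(q-1)\int h^2\le(1-4\kappa)\|h\|^2\quad\text{for }h\in E,\qquad\text{where }\kappa=\frac1{n+4}.
\end{equation}

The next lemma is a local form of the parametrization of Bahri and Coron \cite{BCo}.

\begin{lemma}\label{slice}
There are $r_0=r_0(n)>0$ and a smooth map $z:\{w\in H:\|w-1\|<r_0\}\to B$ such that $T_{z(w)}w\in\R\oplus E$, and $z(w)=0$ if $w\in\R\oplus E$.
\end{lemma}

\begin{proof}
The condition $T_zw\in\R\oplus E$ says that the functions
$$\Psi_i(z,w)=(T_zw,x_i)=(w,T_{-z}x_i),\qquad 1\le i\le n,$$
vanish. The last expression shows that they are smooth on $B\times H$. Since $T_z1=1-(n-2)\,z\cdot x+O(|z|^2)$, we have $\Psi_i(0,1)=0$, and the matrix $\partial_{z_j}\Psi_i(0,1)=-(n-2)(x_j,x_i)$ is invertible. The implicit function theorem, with its uniqueness statement, gives the result.
\end{proof}

\section{Reduction to a Function on the Ball}

We start with the inequality on which the proof rests. For $v\in E$ let
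$$G_{k,t}(v)=t\|1+v\|^q-\int k\,(1+v)_+^q=\|1+v\|^q\,\big(t-I(k,1+v)\big).$$

\begin{lemma}\label{convex}
There is $r=r(n)\in(0,r_0)$ with the following property. If $k\le1$ is bounded and $t\ge1-\kappa$, then $G=G_{k,t}$ satisfies
\begin{equation}\label{conv}
G(v')\ge G(v)+G'(v)(v'-v)+\kappa\|v'-v\|^2
\end{equation}
for all $v,v'$ in $D=\{v\in E:\|v\|\le r\}$.
\end{lemma}

\begin{proof}
As $v\to0$ in $H$, we have $(1+v)_+^{q-2}\to1$ in $L^{n/2}$. By \eqref{gap} and the H\"older and Sobolev inequalities, we can thus choose $r$ so that
$$(q-1)\int(1+v)_+^{q-2}h^2\le(1-2\kappa)\|h\|^2\qquad(v\in D,\ h\in E).$$
The Hessian of $\|1+v\|^q=(1+\|v\|^2)^{q/2}$ in the direction $h$ is at least $q\|h\|^2$. Since $k\le1$, it follows that $G''(v)(h,h)\ge q(t-1+2\kappa)\|h\|^2\ge2\kappa\|h\|^2$.
\end{proof}

The constant of both theorems is
$$c_0=\kappa r^2(1+r^2)^{-q/2}<\kappa .$$
The function $G_{1,1}$ and its derivative vanish at $0$, so \eqref{conv} gives $G_{1,1}(v)\ge\kappa\|v\|^2$ on $D$. Thus, for $v\in D$,
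\begin{equation}\label{edge}
I(1,1+v)\le1,\qquad\text{and}\qquad I(1,1+v)\le1-c_0\ \text{ if }\|v\|=r.
\end{equation}

In this section and the next, $K\in C^1(\ov{S^n_+})$ and $K\le1$. Define
$$F(p)=\sup_{v\in D}I(K_p,1+v)\quad(p\in B),\qquad\Omega=\{p\in B:F(p)>1-c_0\}.$$
By \eqref{edge}, $|F(p')-F(p)|\le\|K_{p'}-K_p\|_{L^\infty}$. So $F$ is continuous on $B$, and $\Omega$ is open. We write $G_p=G_{K_p,F(p)}$. Inequality \eqref{conv} applies to $G_p$ whenever $p\in\Omega$.

\begin{proposition}\label{reduce}
For $p\in\Omega$ the supremum is attained at a unique $v_p\in D$, and $\|v_p\|<r$. Moreover $F\in C^1(\Omega)$, and
\begin{equation}\label{grad}
\n F(p)=\int m_p\,\n_pK_p,\qquad\text{where }m_p=\frac{(1+v_p)_+^q}{\|1+v_p\|^q}.
\end{equation}
\end{proposition}

\begin{proof}
On the weakly compact set $D$, the function $G_p$ is continuous and strictly convex, with infimum $0$. It therefore has exactly one zero $v_p$, which is the maximizer. Since $K\le 1$, \eqref{edge} gives $\|v_p\|<r$. Hence $G_p'(v_p)=0$, and by \eqref{conv}
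$$\kappa\|v_{p'}-v_p\|^2\le G_p(v_{p'})=G_p(v_{p'})-G_{p'}(v_{p'})\to0\qquad\text{as }p'\to p .$$
So $p\mapsto m_p$ is continuous into $L^1$. We conclude by the usual envelope argument \cite{D}. By maximality,
$$\int m_p\,(K_{p'}-K_p)\le F(p')-F(p)\le\int m_{p'}\,(K_{p'}-K_p).$$
As $p\mapsto K_p$ is $C^1$ from $B$ into $L^\infty$, this proves \eqref{grad} and the continuity of $\n F$.
\end{proof}

\begin{proposition}\label{natural}
If $F$ has a critical point $p\in\Omega$, then \eqref{P} has a positive solution.
\end{proposition}

\begin{proof}
Let $w\in H$ be close to $w_p=1+v_p$, and let $z=z(w)$ be given by Lemma \ref{slice}. Since $z(w_p)=0$, the function $T_zw\in\R\oplus E$ is close to $w_p$. It is therefore a positive multiple of $1+v$ for some $v\in D$. By \eqref{inv}, \eqref{group} and the $O(n)$-invariance of $D$,
$$I(K_p,w)=I(K\circ\vp_p\circ\vp_z,1+v)\le F\big(\hat\vp_p(z(w))\big).$$
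Equality holds at $w=w_p$, so the two ends have the same derivative there. This derivative is zero because $\n F(p)=0$. By \eqref{inv}, $T_{-p}w_p$ is then a critical point of $I(K,\cdot)$ at the level $F(p)>0$.
\end{proof}

\section{The Function $F$ and its Gradient at the Boundary}

Extend $F$ to $\ov B$ by setting $F=K$ on $\partial B$. In this section $C$ denotes constants that may depend on $K$ but not on $p$. They have no effect on $c_0$.

\begin{proposition}\label{bdry}
Let $c>1-c_0$. The set $N=\{p\in\ov B:F(p)\ge c\}$ is compact, and $F$ is $C^1$ on a neighbourhood of $N$ in $\ov B$. For $a\in N\cap\partial B$,
\begin{equation}\label{normal}
\n F(a)=\n K_1(a)+\gamma\,\partial_\nu K(a)\,a,\qquad\text{where }\gamma=\int\frac{x_{n+1}}{1+x_1}>0.
\end{equation}
\end{proposition}

We prove this by comparing $F$ with $\Gamma(p)=\int K_p$. For $x$ in the open half sphere, formulas \eqref{phi} make sense for all $p\in\ov B$, and $\vp_p(x)$ is smooth in $p\in\ov B$. For $a\in\partial B$ they give $\vp_a(x)=a$, so $K_a$ is the constant $K(a)$.

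\begin{lemma}\label{gamma}
We have
\begin{equation}\label{dK}
\|\n_pK_p\|_{L^2}\le C,\qquad\|\n_pK_p\|_{L^\infty}\le\frac C{1-|p|}.
\end{equation}
Moreover $\Gamma\in C^1(\ov B)$, and for $a\in\partial B$ the vector $\n\Gamma(a)$ is the right-hand side of \eqref{normal}.
\end{lemma}

\begin{proof}
Write $p=|p|a$ with $|a|=1$. Since $1-|p|\le|x+p|\le2$, differentiating \eqref{phi} gives
$$|D_p\vp_p(x)|\le1+\frac2{|x+p|}+\frac{1-|p|^2}{|x+p|^2}\le\frac6{|x+p|}.$$
Also $|x+a|\le2|x+p|$, and $|x+a|^{-2}$ is integrable because $n\ge3$. This proves \eqref{dK}.

The function $\n_pK_p(x)$ is continuous in $p\in\ov B$ for each $x$, and it is bounded in $L^2$. By Vitali's theorem it is continuous from $\ov B$ into $L^1$. Hence $\Gamma\in C^1(\ov B)$ and $\n\Gamma=\int\n_pK_p$.

On $\partial B$ we have $\Gamma=K_1$, which gives the tangential part of $\n\Gamma(a)$. For the radial part,
$$\frac d{ds}\Big|_{s=1}\vp_{sa}(x)=a-\frac{2(x+a)}{|x+a|^2}=-\frac{x-(a\cdot x)a}{1+a\cdot x}.$$
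By symmetry the mean of this vector is $-\gamma e_{n+1}=\gamma\nu$. So $a\cdot\n\Gamma(a)=\gamma\,\partial_\nu K(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdry}]
Let $p=(1-d)a\in\Omega$, with $|a|=1$ and $0<d\le1$. By \eqref{dK}, $\|K_p-K(a)\|_{L^2}\le Cd$. Apply \eqref{conv} to $G_p$ with $v=0$ and $v'=v_p$. Since $G_p(v_p)=0$ and $\int v_p=0$, we get
$$F(p)-\Gamma(p)+\kappa\|v_p\|^2\le q\int\big(K_p-K(a)\big)v_p\le Cd\,\|v_p\| .$$
Now $F\ge\Gamma$ on $B$, because $0\in D$. Therefore
\begin{equation}\label{e0}
\|v_p\|\le Cd,\qquad0\le F(p)-\Gamma(p)\le Cd^2 .
\end{equation}
Next, $|m_p-1|\le C(|v_p|+|v_p|^q+\|v_p\|^2)$. Using \eqref{grad}, both bounds in \eqref{dK}, and $q>2$, we find
\begin{equation}\label{e1}
|\n F(p)-\n\Gamma(p)|\le\int|m_p-1|\,|\n_pK_p|\le C\big(\|v_p\|+d^{-1}\|v_p\|^q\big)\le Cd .
\end{equation}

If $p_j\in N\cap B$ tends to $a\in\partial B$, then \eqref{e0} gives $F(a)=\Gamma(a)=\lim F(p_j)\ge c$. As the restrictions of $F$ to $B$ and to $\partial B$ are continuous, $N$ is closed. Finally, let $a\in N\cap\partial B$. Since $F\ge\Gamma$ and $\Gamma(a)>1-c_0$, all points of $B$ near $a$ lie in $\Omega$. By \eqref{e0} and \eqref{e1}, the function $F-\Gamma$ is $C^1$ near $a$, with zero gradient on $\partial B$. Lemma \ref{gamma} completes the proof.
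\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

What remains is finite dimensional. The next lemma uses Wa\.zewski's exit time argument \cite{W}.

\begin{lemma}\label{top}
Let $c<b$ and $f:\ov B\to\R$. Suppose that $N=\{f\ge c\}$ is compact, that $f$ is $C^1$ on a neighbourhood of $N$ in $\ov B$, and that

{\rm(i)} $\n f\ne0$ on $N\cap B$;

{\rm(ii)} if $a\in N\cap\partial B$ and $\n f(a)=\lambda a$, then $\lambda\,(f(a)-b)>0$.

\noindent Then $\{a\in\partial B:f(a)\ge b\}$ is a retract of $N$.
\end{lemma}

\begin{proof}
Consider the compact sets
$$N_-=\{c\le f\le b\},\quad L_-=\{f=b\},\qquad N_+=\{f\ge b\},\quad L_+=N_+\cap\partial B .$$
By (i) and (ii), $e=\n f/|\n f|$ is defined on $N$, and $1\pm p\cdot e(p)>0$ on $N_\pm$. So the vector fields $Z_\pm(p)=e(p)\pm p$ satisfy
$$Z_\pm\cdot\n f>0\ \text{ on }N_\pm,\qquad\pm Z_\pm\cdot p>0\ \text{ on }N_\pm\cap\partial B .$$
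By uniform approximation, replace $Z_\pm$ with smooth compactly supported fields on $\R^n$ satisfying the same strict inequalities.

On $\partial B$, the field $Z_-$ points inward and $Z_+$ points outward, and $f$ increases along both. Hence a forward orbit of $Z_\pm$ starting in $N_\pm\setminus L_\pm$ stays in $N_\pm$ for a short time, while one starting in $L_\pm$ leaves $N_\pm$ at once. In $N_\pm$ the function $f$ grows at a rate bounded below, so the exit time $\tau(p)$ is bounded. It is the only $s\ge0$ such that the orbit of $p$ lies in $N_\pm$ on $[0,s]$ and in $L_\pm$ at time $s$. These conditions are closed in $(p,s)$, so $\tau$ is continuous.

Following each orbit for the time $\tau$ gives retractions $\pi_\pm:N_\pm\to L_\pm$. Extend $\pi_-$ by the identity on $N_+$. Then $\pi_+\circ\pi_-$ retracts $N$ onto $L_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Dividing $K$, $b$ and $c$ by $(1+c_0)c$, we may assume that $K\le1$ and $c=1/(1+c_0)>1-c_0$. Suppose that \eqref{P} has no positive solution. By Proposition \ref{bdry}, $F$ has the compactness and regularity properties required in Lemma \ref{top}. Condition (i) holds by Proposition \ref{natural}, and (ii) holds by \eqref{normal} and \eqref{sign}. So $\{F\ge c\}$ retracts onto $K_1^b$. Restrict this retraction to $K_1^c=\{F\ge c\}\cap\partial B$.
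\end{proof}

To pass from level sets to $X$, we use a classical fact of finite dimensional Morse theory (see \cite[Sections 7 and 8]{BR}, and also \cite{Q}). \emph{Let $b$ be a regular value of a Morse function $f$ on a closed manifold, and fix a decreasing Morse--Smale pseudogradient. Then the union of the stable manifolds of the critical points above $b$ is compact, and its inclusion in $\{f\ge b\}$ is a homotopy equivalence.}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $b\in(c,K(y_l))$ with $b>K(y_i)$ for all $i>l$. If $i>l$ and $K(y_i)\ge c$, then $\n K(y_i)\ne0$ by $(A_2)$ or $(A_2')$, and so $\partial_\nu K(y_i)<0$. Thus \eqref{sign} holds. Also, the inclusion $X\subset K_1^b$ is a homotopy equivalence.

\emph{Case} (b). We have $\max K=K(y_0)\le(1+c_0)c$. If there were no solution, Theorem \ref{t2} would give a retraction $K_1^c\to K_1^b$. Composing it with the contraction in $(A_4')$, we would find that the homotopy equivalence $X\subset K_1^b$ is homotopic to a constant. Then $X$ would be contractible, contrary to $(A_3)$.

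\emph{Case} (a). By $(A_2)$ the maximum of $K$ is not attained in the interior, so $(A_2')$ holds. The diffeomorphism $\sigma(p)=(2p,1-|p|^2)/(1+|p|^2)$ from $\ov B$ to $\ov{S^n_+}$ fixes $\partial B$ pointwise and has radial derivative $\nu$ there. By $(A_2)$ and \eqref{sign}, Lemma \ref{top} applies to $K\circ\sigma$. Hence
\begin{equation}\label{self}
K_1^b\ \text{ is a retract of }\ K^c .
\end{equation}
So $(A_4)$ implies $(A_4')$, and we are in case (b).
\end{proof}

We end with the two remarks announced in the introduction.

\begin{remark}\label{r1}
No function satisfies all the assumptions of case (a). Indeed, \eqref{self} uses only $(A_1)$ and $(A_2)$. Together with $(A_4)$, it shows that $X$ is contractible in $K_1^b$. Then $X$ is contractible, which $(A_3)$ forbids.
\end{remark}

\begin{remark}\label{r2}
The assumptions of case (b) can be satisfied. Let $0<\varepsilon\le c_0/n$ and $Q=\sum_{i=1}^n i\,x_i^2$. Let $\chi\ge0$ be any smooth function with compact support in $S^n_+$, and put
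$$K=1+\varepsilon\big((1-x_{n+1})\,Q+(n-\tfrac12)\,x_{n+1}\big)-\chi,\qquad c=1 .$$
The critical points of $K_1=1+\varepsilon Q$ are $\pm e_1,\dots,\pm e_n$. They are nondegenerate, and $\partial_\nu K(\pm e_i)=\varepsilon(i-n+\frac12)$. So $X=\{e_n,-e_n\}$. This set is not contractible, but it is contractible in $K_1^c=\partial S^n_+$. Finally, $\max K=K(e_n)=1+n\varepsilon\le1+c_0$. Since $\chi$ is arbitrary, $K$ need not be positive or close to a constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{M\"obius transformations in several dimensions}, University of Minnesota, Minneapolis, 1981.

\bibitem{ABA} M. Ahmedou and M. Ben Ayed, \emph{The Nirenberg problem on high dimensional half spheres: the effect of pinching conditions}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 148.

\bibitem{ALM} A. Ambrosetti, Y. Y. Li and A. Malchiodi, \emph{On the Yamabe problem and the scalar curvature problems under boundary conditions}, Math. Ann. \textbf{322} (2002), 667--699.

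\bibitem{AB} T. Aubin and A. Bahri, \emph{M\'ethodes de topologie alg\'ebrique pour le probl\`eme de la courbure scalaire prescrite}, J. Math. Pures Appl. \textbf{76} (1997), 525--549.

\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. \textbf{182}, Longman, Harlow, 1989.

\bibitem{BCo} A. Bahri and J. M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BR} A. Bahri and P. Rabinowitz, \emph{Periodic solutions of Hamiltonian systems of 3-body type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 561--649.

\bibitem{BPu} L. Battaglia and Y. Pu, \emph{Prescribing almost constant curvatures on manifolds with boundary}, arXiv:2407.18776.

\bibitem{BC} M. Ben Ayed and H. Chtioui, \emph{On the prescribed scalar curvature problem on the three-dimensional half sphere}, Pacific J. Math. \textbf{221} (2005), 201--226.

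\bibitem{BEO} M. Ben Ayed, K. El Mehdi and M. Ould Ahmedou, \emph{Prescribing the scalar curvature under minimal boundary conditions on the half sphere}, Adv. Nonlinear Stud. \textbf{2} (2002), 93--116. We refer to the version arXiv:math/0205006.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BP} G. Bianchi and X. B. Pan, \emph{Yamabe equations on half-spaces}, Nonlinear Anal. \textbf{37} (1999), 161--186.

\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. \textbf{64} (1991), 27--69.

\bibitem{C} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{CE} H. Chtioui and K. El Mehdi, \emph{Prescribed scalar curvature with minimal boundary mean curvature on $S^4_+$}, arXiv:math/0306131.

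\bibitem{D} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{DMA} Z. Djadli, A. Malchiodi and M. Ould Ahmedou, \emph{Prescribing scalar and boundary mean curvature on the three dimensional half sphere}, J. Geom. Anal. \textbf{13} (2003), 255--289.

\bibitem{E} J. F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. \textbf{35} (1992), 21--84.

\bibitem{L} Y. Y. Li, \emph{The Nirenberg problem in a domain with boundary}, Topol. Methods Nonlinear Anal. \textbf{6} (1995), 309--329.

\bibitem{M} A. Malchiodi, \emph{The scalar curvature problem on $S^n$: an approach via Morse theory}, Calc. Var. Partial Differential Equations \textbf{14} (2002), 429--445.

\bibitem{Q} L. Qin, \emph{An application of topological equivalence to Morse theory}, arXiv:1102.2838.

\bibitem{T} N. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 265--274.

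\bibitem{W} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\bibitem{Y} R. Yacoub, \emph{Topological arguments in prescribing the scalar curvature under minimal boundary mean curvature condition on $S^n_+$}, Differential Integral Equations \textbf{21} (2008), 459--476.

\end{thebibliography}
\end{document}
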